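\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\og}{\overline{g}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oS}{\overline{S}}
\newcommand{\ocdot}{\,\overline{\cdot}\,}

\title{On the lower eigenvalue bounds for the magnetic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding, Ginoux and Habib extended the inequalities of Friedrich, B\"ar and Hijazi to the magnetic Dirac operator and related their limiting cases to Sasakian geometry. We give short proofs of these results, limiting cases included. The proofs use no regularization, no weighted eigenvalue problem and no classification of manifolds with special spinors.
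\end{abstract}

\maketitle

\section{Introduction}

A magnetic potential on a closed Riemannian spin manifold is a real one-form $\eta$, and it changes the Dirac operator $D$ into $D^\eta=D+i\eta\cdot$. The main results of Branding, Ginoux and Habib \cite[Theorems 3.1 and 3.2]{BGH} are two lower bounds for the eigenvalues $\lambda$ of $D^\eta$, with a description of the equality cases. The first extends Friedrich's inequality \cite{Fr}. The second extends the inequalities of B\"ar \cite{Ba} and Hijazi \cite{Hi}, and also the criterion for zero modes due to Frank and Loss \cite{FL} and Reu\ss{} \cite{Re}.

In \cite{BGH}, the limiting case of the first bound rests on the classification of parallel and Killing spin$^c$ spinors \cite{Mo}, hence on holonomy theory, and on the existence of quasi-Killing spinors \cite{KF}. For the second bound in dimension $n\geq3$, the conformal factor is a power of the length of an eigenspinor. As in \cite{FL,Re}, this requires a regularization at the zeros and, in the equality case, a weak limit and the positivity of Yamabe minimizers.

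The simplest earlier approach to the second bound that we know is that of Wang and Zhang \cite{WZ}, who credit Hijazi and Julio-Batalla; see also \cite{Zh}. They take the conformal factor from the weighted eigenvalue problem $Lf=\mu|\eta|^2f$ for the Yamabe operator $L$, so that the zeros of the spinor play no role. For smooth zero modes this gives the inequality in a few lines. For non-smooth weights they pass through a family of auxiliary conformal invariants and Kato's inequality. This covers every spinor with $|D\psi|\leq V|\psi|$, $V\in L^n$, and hence the inequality for all $\lambda$. Their analysis of equality for zero modes goes through the structure of twistor spinors of constant length.

In this article we keep the idea of taking the conformal factor from a scalar equation, and we simplify the proofs in three ways. First, the natural weight $(|\lambda|+|\eta|)^2$ is in general only Lipschitz. We replace it by a \emph{smooth} majorant $W$ which loses nothing in the final estimate. Second, we use $W$ as a \emph{potential} instead of a weight. The only analytic input is then the ground state of a smooth Schr\"odinger operator, or the Poisson equation on a surface. One chain of inequalities treats all $n\geq2$ and all $\lambda$, and the limiting cases are read off from it, with $\lambda=0$ and $\lambda\neq0$ handled together. Third, one elementary lemma produces the Sasakian structure in both theorems. For the first bound, this lemma and an integration by parts replace the classification results.

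Section \ref{s:review} lists the textbook formulas that we use. Section \ref{s:estimates} contains the lemma and the two estimates, Theorems \ref{t:F} and \ref{t:H}, whose proofs are independent of each other. The normalizations in the statements are compared with those of \cite{BGH} in Remark \ref{r:statements}.

\section{Review on spinors and magnetic connections}\label{s:review}

Throughout, $(M^n,g)$ is a closed connected Riemannian spin manifold with $n\geq2$ and scalar curvature $S$, and $\eta$ is a smooth real one-form. We put
\[m:=\lfloor n/2\rfloor,\qquad c:=\frac{n}{4(n-1)}.\]
Vectors and one-forms are identified by $g$, and $(e_k)$ denotes an orthonormal basis. The Hermitian product of spinors is linear in its first argument. Vectors act as skew-Hermitian maps with $X\cdot X\cdot=-|X|^2$. The bracket $[\,\cdot\,,\cdot\,]$ is always the commutator in the Clifford algebra. A two-form $\Omega$ acts as $\sum_{k<l}\Omega(e_k,e_l)e_k\cdot e_l\cdot$, and $|\Omega|^2=\sum_{k<l}\Omega(e_k,e_l)^2$.

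The connection $\nabla^\eta=\nabla+i\eta$ has Dirac operator $D^\eta$ and twistor operator $P^\eta_X=\nabla^\eta_X+\frac1nX\cdot D^\eta$; we write $P=P^0$. The Schr\"odinger--Lichnerowicz formula $(D^\eta)^2=(\nabla^\eta)^*\nabla^\eta+\frac S4+id\eta\cdot$ \cite[Theorem II.8.17]{LM} and the identity $|P^\eta\psi|^2=|\nabla^\eta\psi|^2-\frac1n|D^\eta\psi|^2$ give
\begin{equation}\label{eq:SL}
\frac{n}{n-1}(P^\eta)^*P^\eta=(D^\eta)^2-c\,(S+4id\eta\cdot).
\end{equation}

For $\kappa\in\mathbb R$, the connection $\widehat\nabla_X=\nabla^\eta_X-\kappa X\cdot$ is metric and has curvature $\widehat R(X,Y)=R(X,Y)+id\eta(X,Y)+\kappa^2[X,Y]$. The Ricci identity $\sum_ke_k\cdot R(X,e_k)=-\frac12\Ric(X)\cdot$ \cite[Lemma 1.2.4]{Gi} therefore yields
\begin{equation}\label{eq:Ric}
2\sum_ke_k\cdot\widehat R(X,e_k)=\big(4\kappa^2(n-1)X-\Ric(X)+2iX\lrcorner\,d\eta\big)\cdot.
\end{equation}
If $\widehat\nabla\varphi=0$, then $|\varphi|$ is constant and, for any section $\omega$ of the Clifford bundle,
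\begin{equation}\label{eq:bil}
X\langle\omega\cdot\varphi,\varphi\rangle=\big\langle(\nabla_X\omega+\kappa[\omega,X])\cdot\varphi,\varphi\big\rangle.
\end{equation}
For $\eta=0$, such a $\varphi\neq0$ is a real Killing spinor with Killing number $\kappa$.

For a conformal metric $\og=e^{2u}g$, we identify the spinor bundles isometrically so that $(e^{-u}X)\ocdot=X\cdot$. Then \cite[Proposition 1.3.10]{Gi}
\begin{equation}\label{eq:confD}
\oD\big(e^{-\frac{n-1}2u}\psi\big)=e^{-\frac{n+1}2u}D\psi.
\end{equation}
With $\Delta=\delta d$ and $L=4\frac{n-1}{n-2}\Delta+S$, the scalar curvature of $\og$ is given by
\begin{equation}\label{eq:confS}
e^{2u}\oS=S+2\Delta u\quad(n=2),\qquad e^{2u}\oS=f^{-1}Lf,\quad f=e^{\frac{n-2}2u}\quad(n\geq3).
\end{equation}
The Yamabe constant is $Y(M,[g])=\inf_{f\neq0}\|f\|_{L^{2n/(n-2)}}^{-2}\int_MfLf\,dv_g$ for $n\geq3$. For $n=2$ we set $Y(M,[g])=4\pi\chi(M)$. By \eqref{eq:confS} and the Gauss--Bonnet theorem,
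\begin{equation}\label{eq:Y}
Y(M,[g])\leq\int_M\oS\,dv_{\og}\qquad\text{whenever }\Vol(M,\og)=1.
\end{equation}

\section{Eigenvalue estimates and their limiting cases}\label{s:estimates}

We begin with the facts on Sasakian manifolds that we need, see \cite{BG}. The manifold $(M,g)$ is \emph{Sasakian} with Reeb field $\xi$ if $\xi$ is a unit Killing field such that
\begin{equation}\label{eq:Sas}
\nabla^2_{Z,X}\xi=g(\xi,X)Z-g(Z,X)\xi.
\end{equation}
Then $-\xi$ is a Reeb field too, and $J=\nabla\xi$ kills $\xi$ and is an orthogonal complex structure on $\xi^\perp$. Moreover $n=2m+1$, $d\xi=2g(J\cdot,\cdot)$, $|d\xi|=2\sqrt m$ and $\Ric(\xi)=(n-1)\xi$. The manifold is called \emph{$\eta$-Einstein} if $\Ric$ is pointwise a linear combination of $g$ and $\xi\otimes\xi$.

Building a Reeb field from a Killing spinor is an idea of Friedrich and Kath \cite{FK1}, also used in \cite{BGH,WZ}. Gil-Garc\'ia and Shahbazi \cite{GS} characterized Sasakian manifolds by pure spin$^c$ Killing spinors, using their theory of spinorial forms. In the following variant, the algebraic condition is only required on an open set.

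\begin{lemma}\label{l:Sas}
Let $\varphi\neq0$ satisfy $\nabla^\eta_X\varphi=\kappa X\cdot\varphi$ with $\kappa=\pm\frac12$. Suppose that at each point of a nonempty open set $U$ there is a unit vector $v$ with $v\cdot\varphi=i\varphi$. Then $(M,g)$ is Sasakian, with a Reeb field equal to $v$ on $U$.
\end{lemma}

\begin{proof}
Normalize $|\varphi|=1$ and define a real vector field $\xi$ by $g(\xi,Y)=-i\langle Y\cdot\varphi,\varphi\rangle$. Applying \eqref{eq:bil} twice gives
\[g(\nabla_X\xi,Y)=-i\kappa\langle[Y,X]\cdot\varphi,\varphi\rangle,\qquad
g(\nabla^2_{Z,X}\xi,Y)=-\tfrac i4\langle[[Y,X],Z]\cdot\varphi,\varphi\rangle.\]
The first formula shows that $\xi$ is Killing. The second is \eqref{eq:Sas}, because $[[Y,X],Z]=4g(Y,Z)X-4g(X,Z)Y$. On $U$ we have $|\xi|\leq1=g(\xi,v)$, so $\xi=v$. Along a geodesic starting in $U$, \eqref{eq:Sas} is a linear differential equation for $\xi$ with constant coefficients in a parallel frame. Thus $|\xi|^2$ is analytic along the geodesic, and so identically $1$. Such geodesics cover $M$.
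\end{proof}

\begin{theorem}[Magnetic Friedrich inequality, {\cite[Theorem 3.1]{BGH}}]\label{t:F}
For $t\geq0$, every eigenvalue $\lambda$ of $D^{t\eta}$ satisfies
\begin{equation}\label{eq:F}
\lambda^2\geq\frac n{4(n-1)}\inf_M\big(S-4t\sqrt m\,|d\eta|\big).
\end{equation}
\begin{enumerate}
\item Suppose that equality holds. If $t\,d\eta\equiv0$, we are in Friedrich's limiting case: the universal cover has a real Killing or parallel spinor. Otherwise, after rescaling $g$, we have $\lambda=\pm\frac n2$ and $M$ is a non-Einstein Sasakian manifold, as is its universal cover.
\item Let $t>0$, let $M$ be simply connected and let $\eta$ be geodesic of constant nonzero length. Then equality holds for some eigenvalue if and only if, after rescaling $g$ and normalizing $|\eta|=1$ with $t\eta$ fixed, $(M,g,\eta)$ is an $\eta$-Einstein non-Einstein Sasakian manifold with $S=(n-1)(n+4t)$.
\end{enumerate}
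\end{theorem}

\begin{proof}
The inequality is obtained as in \cite{HM,BGH}. At a given point, write $d\eta=\sum_{j=1}^m\alpha_j\,e_{2j-1}\wedge e_{2j}$ with $\alpha_j\geq0$. The maps $s_j=ie_{2j-1}\cdot e_{2j}\cdot$ are commuting Hermitian involutions whose joint eigenspaces are lines. Let $\Lambda$ be the line on which all $s_j$ equal $-1$. Then
\begin{equation}\label{eq:alg}
\langle id\eta\cdot\psi,\psi\rangle=\sum_j\alpha_j\langle s_j\psi,\psi\rangle\geq-\sum_j\alpha_j|\psi|^2\geq-\sqrt m\,|d\eta|\,|\psi|^2.
\end{equation}
If $d\eta$ and $\psi$ are nonzero, equality means that $\alpha_1=\dots=\alpha_m>0$ and $\psi\in\Lambda$. Integrating \eqref{eq:SL} for $t\eta$ against an eigenspinor $\psi$ and using \eqref{eq:alg} gives \eqref{eq:F}.

(1) Equality forces $P^{t\eta}\psi=0$, that is, $\nabla^{t\eta}_X\psi=\kappa X\cdot\psi$ with $\kappa=-\lambda/n$. So we may take $|\psi|=1$. It also forces $S=\lambda^2/c+4t\sqrt m\,|d\eta|$ on $M$, and equality in \eqref{eq:alg} on the open set $U=\{t\,d\eta\neq0\}$. If $U$ is empty, then $t\eta=dh$ on the universal cover, and $e^{ih}\psi$ is the required spinor. Assume that $U$ is nonempty.

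If $\kappa=0$, the two-form $(X,Y)\mapsto\langle[X,Y]\cdot\psi,\psi\rangle$ is parallel, hence coclosed and $L^2$-orthogonal to $d\eta$. This is impossible, as $\int_M\langle id\eta\cdot\psi,\psi\rangle\,dv_g=-\sqrt m\int_M|d\eta|\,dv_g<0$. So $\kappa\neq0$. Both sides of \eqref{eq:F} scale in the same way, and we rescale $g$ to get $\kappa=\pm\frac12$.

If $n$ were even, each $e_k$ would anticommute with some $s_j$, so that $\langle Y\cdot\psi,\psi\rangle=0$ on $U$ for all $Y$. Then \eqref{eq:bil} would give $0=\kappa\langle[e_1,e_2]\cdot\psi,\psi\rangle=2i\kappa$. Hence $n$ is odd. Now $e_n$ commutes with all $s_j$ and so preserves $\Lambda$, which gives $e_n\cdot\psi=\pm i\psi$ on $U$. By Lemma \ref{l:Sas}, $M$ is Sasakian, with Reeb field $\xi=\pm e_n$ on $U$. It is not Einstein, since $\Ric(\xi)=(n-1)\xi$ while $S>n(n-1)$ on $U$.

(2) Suppose that equality holds. The form $\eta$ has no zero, so it is not exact and therefore not closed. Thus $U$ is nonempty. Rescale as in (1) and normalize $|\eta|=1$. Since $\eta\lrcorner\,d\eta=\nabla_\eta\eta-\frac12d|\eta|^2=0$, we have $\eta=\pm e_n=\pm\xi$ on $U$. Hence $|d\eta|=2\sqrt m$ on $U$, so $U$ is closed. Therefore $U=M$ and $\eta$ is a Reeb field.

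Whenever $\eta$ is a Reeb field, all $\alpha_j$ equal $2$, and every $\varphi\in\Lambda$ satisfies $e_{2j}\cdot\varphi=-ie_{2j-1}\cdot\varphi$. Thus $(X\lrcorner\,d\eta)\cdot\varphi=-2i(X-\eta(X)\eta)\cdot\varphi$, and \eqref{eq:Ric} for $t\eta$ and $\kappa=\pm\frac12$ reads
\begin{equation}\label{eq:RicL}
2\sum_ke_k\cdot\widehat R(X,e_k)\varphi=\big((n-1+4t)X-4t\eta(X)\eta-\Ric(X)\big)\cdot\varphi,\qquad\varphi\in\Lambda.
\end{equation}
For $\varphi=\psi$ the left-hand side vanishes, whence
\begin{equation}\label{eq:etaE}
\Ric=(n-1+4t)g-4t\,\eta\otimes\eta.
\end{equation}
As $\Ric(\eta)=(n-1)\eta$, this is equivalent to $M$ being $\eta$-Einstein with $S=(n-1)(n+4t)$.

Conversely, let $(M,g,\eta)$ be Sasakian with \eqref{eq:etaE}. In the spirit of \cite{FK2,KF}, we show that $\Lambda$ is a flat line bundle. The field $\eta$ acts on $\Lambda$ as $\varepsilon i$ for a fixed sign $\varepsilon$, so $\Lambda$ is the $i(m+1)$-eigenbundle of $E=\frac12d\eta+\varepsilon\eta$. By \eqref{eq:Sas} and $[\frac12d\eta,X]=2JX$,
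\[\nabla_XE=\tfrac12[\eta,X]+\varepsilon JX=\tfrac\varepsilon2[E,X].\]
Hence $\widehat\nabla_X=\nabla^{t\eta}_X+\frac\varepsilon2X\cdot$ commutes with $E$ and preserves $\Lambda$. Its curvature on $\Lambda$ is $i\rho$ for a real two-form $\rho$. By \eqref{eq:RicL}, $X\lrcorner\,\rho$ annihilates $\Lambda$ for all $X$, so $\rho=0$. Since $M$ is simply connected, $\Lambda$ has a nonzero parallel section. This is an eigenspinor of $D^{t\eta}$ for $\lambda=\varepsilon\frac n2$, and \eqref{eq:F} is an equality because $S-4t\sqrt m\,|d\eta|=n(n-1)$.
\end{proof}

We turn to the conformal estimate.

\begin{theorem}[Magnetic B\"ar and Hijazi inequalities, {\cite[Theorem 3.2]{BGH}}]\label{t:H}
Let $\lambda$ be an eigenvalue of $D^\eta$.
\begin{enumerate}
\item If $n=2$ and $\chi(M)\geq0$, then
\begin{equation}\label{eq:B}
|\lambda|\geq\sqrt{\frac{2\pi\chi(M)}{\Vol(M,g)}}-\|\eta\|_{L^\infty}.
\end{equation}
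Equality holds for some eigenvalue if and only if $\eta=0$ and $M$ is either a round sphere or, up to a conformal change, a flat torus with trivial spin structure.
\item If $n\geq3$ and $Y(M,[g])\geq0$, then
\begin{equation}\label{eq:H}
|\lambda|\Vol(M,g)^{\frac1n}\geq\sqrt{\frac n{4(n-1)}Y(M,[g])}-\|\eta\|_{L^n}.
\end{equation}
If equality holds and $\eta\not\equiv0$, then $\eta$ has no zero, and some metric $\og=e^{2u}g$ is Einstein--Sasaki of positive scalar curvature, has Reeb field $e^{-u}\eta/|\eta|$ and admits a real Killing spinor. If moreover $\lambda\neq0$, then $u$ and $|\eta|$ are constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi\neq0$ satisfy $D\psi=\lambda\psi-i\eta\cdot\psi$, and put
\[a:=|\lambda|\Vol(M,g)^{\frac1n},\qquad b:=\|\eta\|_{L^n},\qquad N:=a+b,\qquad W:=N\Big(\frac{\lambda^2}a+\frac{|\eta|^2}b\Big).\]
Here and in the next formula, a fraction with zero denominator is read as $0$. The function $W$ is smooth, and expanding the squares gives
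\begin{equation}\label{eq:W}
W|\psi|^2-|D\psi|^2=\frac{|b\lambda\psi+ia\,\eta\cdot\psi|^2}{ab}\geq0.
\end{equation}

Choose $\og=e^{2u}g$ such that
\[c\,e^{2u}\oS=W+\mu\qquad\text{for some constant }\mu.\]
This is possible by \eqref{eq:confS}. For $n\geq3$, let $f=e^{\frac{n-2}2u}$ be a positive first eigenfunction of $cL-W$. For $n=2$, solve $\Delta u=W-\frac S2+\mu$, where $\mu$ makes the mean of the right-hand side zero. Adding a constant to $u$, we arrange $\Vol(M,\og)=\int_Me^{nu}dv_g=1$.

From now on we use \eqref{eq:SL} for the metric $\og$ and without magnetic potential. Integrating it against $\varphi:=e^{-\frac{n-1}2u}\psi$ and using \eqref{eq:confD}, we get
\begin{equation}\label{eq:key}
-\mu\int_Me^{-u}|\psi|^2dv_g=\frac n{n-1}\int_M|\oP\varphi|^2dv_{\og}+\int_Me^{-u}\big(W|\psi|^2-|D\psi|^2\big)dv_g.
\end{equation}
Hence $\mu\leq0$. H\"older's inequality gives $\int_M\lambda^2e^{(n-2)u}dv_g\leq a^2$ and $\int_M|\eta|^2e^{(n-2)u}dv_g\leq b^2$. So, by \eqref{eq:Y},
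\begin{equation}\label{eq:chain}
c\,Y(M,[g])\leq\int_M(W+\mu)e^{(n-2)u}dv_g\leq\int_MWe^{(n-2)u}dv_g\leq N^2.
\end{equation}
For $n\geq3$ this is \eqref{eq:H}. For $n=2$ it implies \eqref{eq:B}, since $b\leq\|\eta\|_{L^\infty}\Vol(M,g)^{\frac12}$.

Equality in \eqref{eq:B} or \eqref{eq:H} forces equality throughout \eqref{eq:chain}. Then $\mu=0$, and \eqref{eq:key} and \eqref{eq:W} give
\begin{equation}\label{eq:lim}
c\,\oS=e^{-2u}W,\qquad\oP\varphi=0,\qquad b\lambda\psi=-ia\,\eta\cdot\psi.
\end{equation}
In particular $\oD^2\varphi=c\,\oS\varphi$ by \eqref{eq:SL}.

Let $n\geq3$ and $\eta\not\equiv0$. Equality in the two H\"older inequalities means $|\lambda|=ae^u$ and $|\eta|=be^u$. So $\eta$ has no zero, and $u$ and $|\eta|$ are constant if $\lambda\neq0$. In terms of the $\og$-unit vector field $\xi=e^{-u}\eta/|\eta|$, \eqref{eq:lim} and \eqref{eq:confD} give $c\,\oS=N^2>0$ and $\oD\varphi=-iN\xi\ocdot\varphi$. Thus the spinors
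\[\varphi_\pm:=\varphi\pm N^{-1}\oD\varphi=\varphi\mp i\xi\ocdot\varphi\]
satisfy $\oD\varphi_\pm=\pm N\varphi_\pm$ and $\xi\ocdot\varphi_\pm=\pm i\varphi_\pm$. (This splitting goes back to Lichnerowicz \cite{Li} and is also used in \cite{BGH,WZ}.) At least one of them is nonzero. By \eqref{eq:SL} it lies in the kernel of $\oP$, so it is a Killing spinor with Killing number $\mp N/n$. Add a constant to $u$ to make this number $\mp\frac12$, rescaling $\xi$ accordingly. Then $\og$ is Sasakian with Reeb field $\xi$ by Lemma \ref{l:Sas}, and $\overline{\Ric}=(n-1)\og$ by \eqref{eq:Ric}. This proves (2).

Let $n=2$. Equality in \eqref{eq:B} also makes $|\eta|$ constant. If this constant were nonzero, then $\chi(M)=0$ and hence $N=0$, which is absurd. So $\eta=0$, $c\,\oS=\lambda^2e^{-2u}$ and $\oD\varphi=\lambda e^{-u}\varphi$. As $\oP\varphi=0$, the length of $\varphi$ is constant, and $\oD^2\varphi=c\,\oS\varphi$ reduces to $\lambda\,du=0$. If $\lambda\neq0$, then $u$ is constant and $S=2\lambda^2$, so the oriented surface $M$ is a round sphere. If $\lambda=0$, then $\og$ is flat and $\varphi$ is parallel, so $M$ is a torus with trivial spin structure. Conversely, the Killing spinors of the unit sphere give the eigenvalues $\pm1$. The parallel spinors of a flat torus with trivial spin structure give, by \eqref{eq:confD}, the eigenvalue $0$ for every conformal metric. In both cases \eqref{eq:B} is an equality.
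\end{proof}

\begin{remark}\label{r:statements}\rm
Three normalizations in the statements of \cite{BGH} have to be understood as above.
\begin{enumerate}
\item Friedrich's limiting case is labelled ``$\eta=0$'' in \cite[Theorem 3.1]{BGH}. The case treated in the proof there is that of a closed potential. One cannot conclude that $\eta=0$, since adding an exact form to $\eta$ changes neither side of \eqref{eq:F}.
\item The torus in \cite[Theorem 3.2]{BGH} is said to be flat. This holds only up to a conformal change, as the end of the last proof shows.
\item For $\lambda\neq0$ in Theorem \ref{t:H}(2), $\eta$ is the Reeb field up to a constant factor. Indeed, on the unit sphere $\mathbb S^3$ every multiple $t\xi$ of the Hopf field with $0<t<\frac32$ gives equality \cite[Section 5.1]{BGH}.
\end{enumerate}
\end{remark}

\end{document}
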